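# Optimal Time Bounds for the Lehmann-Rabin Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

The best time bounds for progress in the Lehmann-Rabin Dining Philosophers algorithm that hold on all rings are determined. The adversary knows the whole past and must schedule each ready process within time 1. From any reachable state in which some process is trying, a critical region is reached in expected time at most 12, and within time 7 with probability at least 1/4. None of the constants 12, 7 and 1/4 can be improved. Lynch, Saias and Segala had obtained 63, 13 and 1/8, and had asked for a lower bound. We also show that the worst-case expected time exceeds 9 on every ring.

# 1 Introduction

A randomized distributed algorithm is often analyzed by dividing its progress into phases and bounding each phase separately. Such an analysis lets the adversary begin every phase in the worst possible state, so it rarely gives the true running time. An exact analysis has to account for the risks that the adversary takes in order to reach such states.

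In this paper we give such an analysis for the Dining Philosophers algorithm of Lehmann and Rabin [4], in the timed model of Lynch, Saias and Segala [5]. Let $\mathcal T$ and $\mathcal C$ be the sets of reachable states with a trying process and with a critical process, respectively. The statement $\mathcal T\xrightarrow[p]{t}\mathcal C$ says that, from each state of $\mathcal T$ and under each adversary, $\mathcal C$ is reached within time $t$ with probability at least $p$. Let $T_n$ be the supremum, over the same states and adversaries, of the expected time to reach $\mathcal C$ on a ring of $n\ge2$ processes. We prove that

$$8+\frac1{1-(3/4)^{n-1}}\ \le\ T_n\ \le\ 12\qquad\text{and}\qquad \mathcal T\xrightarrow[1/4]{7}\mathcal C .$$

The two bounds on $T_n$ meet at $n=2$. We also prove that $T_3>11$, so 12 remains the best integer bound if the two-process ring is excluded. In the second statement, no time below 7 is possible with any positive probability, and no probability above $1/4$ is possible with time 7.

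The corresponding results of [5] are $T_n\le63$ and $\mathcal T\xrightarrow[1/8]{13}\mathcal C$. That paper leaves a nontrivial lower bound as an open problem. Eventual progress was established earlier in [4, 7]. McIver [6] uses quantitative program logic to bound the expected number of rounds in a differently formulated model; her constant, which we quote from memory, is 33. Duflot, Fribourg and Picaronny [1] count transitions of a variant without fairness, and Herescu and Palamidessi [3] study other topologies. We know of no earlier matching bounds.

Several of our tools come from this literature. Our *heads* are the good processes of [5], which go back to [4, 7], and our events about next coins are instances of the FIRST schema of [5]. Rounding times to integers is standard [2]. The lower bounds use a scheduling device found in [3], in which a process is made to retry until it chooses a prescribed side.

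Section 2 describes the model. Sections 3 and 4 develop the proof method. Section 5 states the theorems and assembles the upper bounds, and Section 6 proves the lower bounds. Section 7 discusses what remains open. The case analysis for the upper bounds is in the appendix.

# 2 The Model

Processes are numbered modulo $n$. Process $i+1$ is to the right of process $i$, and the two share the resource $\mathrm{Res}_i$. Each process starts in $R$ and runs the following program.

| State | Next step |
|---|---|
| $R$ | Go to $F$. |
| $F$ | *Flip* a fair coin to choose the left or right resource as the *first* one, the other being the *second*. Go to $W$. |
| $W$ | If the first resource is free, *take* it and go to $S$. Otherwise stay in $W$ (the step is *blocked*). |
| $S$ | *Test* the second resource. If it is free, acquire it and go to $P$. Otherwise *fail* and go to $D$. |
| $D$ | *Drop* the first resource and go to $F$. |
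| $P$ | Go to $C$, the critical region. |
| $C$ | Go to $E_F$. |
| $E_F$ | Release one resource, chosen by the adversary, and go to $E_S$. |
| $E_S$ | Release the other resource and go to $E_R$. |
| $E_R$ | Go to $R$. |

A process is *trying* in $F,W,S,D,P$, and *ready* in every state except $R$ and $C$. Steps are instantaneous. The adversary chooses the steps and their times as a function of the past. It must let time grow without bound, and it must give each ready process a step, possibly a blocked one, within time 1. These are the Unit-Time adversaries of [5].

Start the clock at 0, and let *round* $k$ consist of the steps at times in $(k-1,k]$. Rounds are finite, and a process that is ready in round $k$ takes its next step by round $k+1$. We use nothing else about the adversary. Conversely, any scheduling rule with these two properties gives a Unit-Time adversary when round $k$ is performed at time $k$.

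A *play* is an execution that ends as soon as some process is in $P$. Let $X$ be the round in which it ends. Then $\mathcal C$ is reached by time $X+1$. We may assume that the start state has no process in $P$ or $C$.

A *position* $\pi$ is a finite prefix of a play, with the ends of rounds marked. For a fixed adversary we write $e(\pi)=E[X\mid\pi]$. Probabilities stated at a position are conditional on it. We regard the coins of each process as drawn in advance, so that at each position the unused coins are independent and fair.

# 3 The Proof Method

A process in $W$, $S$ or $D$ *points* to its first resource. We show its direction by an arrow, as in $D^{\leftarrow}$. A process is *committed* in $W$ or $S$, *neutral* in $F$, $R$ or $E_R$, and *uncommitted* if it is neutral or in $D$. A state is *aligned* if all processes point in the same direction. Every statement below has a mirror image, which we use freely.

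**Definition 3.1** A state of $\mathcal T$ is *tidy* if no process is in $P,C,E_F$ or $E_S$, and no three consecutive processes are in states $(D^{\leftarrow},Y,D^{\rightarrow})$ with $Y\ne S$. A tidy state is *basic* if it is not aligned, or if all processes are in $D$. ∎

Lemma A.1 shows that a basic state is reached by round 2 and that tidiness persists. The main task is to prove that $E[X]\le9$ from a basic state. In this section and the next, all states are tidy.

Call an adversary *$N$-limited* if it may also end a play at any position, $X$ then being the current round, and if it never permits more than $N$ flips. Its plays are finite. Indeed, without further flips all resources are eventually released for good, and a trying process is left in $F$. Cutting off an arbitrary adversary before flip $N+1$ gives variables that increase to $X$. It therefore suffices to prove our upper bounds for limited adversaries.

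We prove the bound $E[X]\le 9$ by induction on $N$. The rest of a play can be viewed as a new play whose round 0 is the current round. Hence we may assume the following, which is vacuous for $N=0$.

> **(IH)** Let $\pi$ be a position in round $t$ that follows at least one flip. If its state is not aligned, then $e(\pi)\le t+9$. If some process is in $D$, then $e(\pi)\le t+10$.

The second assertion follows from the first, because a drop occurs by round $t+1$ and leaves a non-aligned state.

We usually bound $e(\pi)$ by following the play until a specified event and averaging the bounds available there. A claim that something happens by a given round always means "unless the play has ended". An earlier end gives a value of $X$ below the bound being used, and we do not list it as a separate case.

The *rival* of a pointing process is the neighbor that shares its first resource. Its *backer* is the neighbor that shares its second. A process can be blocked only by a rival pointing in the opposite direction. It can fail only against a backer pointing in the same direction.

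**Definition 3.2** A *head* is a committed process whose backer does not point in the same direction. A head is *winning* if its backer is committed, or if the backer's next coin is opposite to the head's direction. A head is *hot* if it is in $S$, or if its rival is committed in the same direction. A state is *hot* if it has a hot head, and *cold* otherwise. ∎

**Lemma 3.3**

1. *A head is winning with probability at least $1/2$, and a winning head does not fail.*
2. *A hot head is not blocked before its test.*
3. *If a head is certain to test by round $\tau$, then $\Pr[X\le\tau]\ge1/2$ and $e\le\tau+5$. In particular, at a hot position in round $t$, we have $\Pr[X\le t+2]\ge1/2$ and $e\le t+7$.*

**Proof.** The backer of a winning head does not hold the shared resource while it remains uncommitted. Once it is committed, the two processes have the same second resource, and the first to test it succeeds. This gives item 1. A rival committed in the same direction cannot fail until the head has taken their shared resource, so it cannot change direction before then. This gives item 2. In item 3, the head fails with probability at most $1/2$. If it fails, its backer has flipped and the head is in $D$, so (IH) gives $\tau+10$. ∎

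**Lemma 3.4** *Let $n\ge3$, and call a state* full *if it is aligned and has no process in $D$. A step from a cold state that is not full does not produce a full state.*

**Proof.** Such a step would be a flip made while all other processes are committed in one direction. One of those processes would be a hot head. ∎

# 4 Open Resources

A resource is *open* if no process points to it. The second resource of a head is open, and every non-aligned state has an open resource. Let $\mathrm{Cl}(\pi)$ be the event that each resource open at $\pi$ is pointed to at some later position.

Give each uncommitted process at $\pi$ the direction of its next coin, and let committed processes keep their directions. Let $z(\pi)$ be the probability that no open resource has both of its processes directed away from it.

**Lemma 4.1** *We have $\Pr[\mathrm{Cl}(\pi)\mid\pi]\le z(\pi)$. For $n\ge3$ the following bounds hold.*

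1. *If there are two heads, then $z\le1/4$.*
2. *If a head has a neutral backer both of whose resources are open, then $z\le1/4$.*
3. *If $m+1$ consecutive uncommitted processes are separated by $m$ open resources, then $z\le(m+2)/2^{m+1}$.*

*Bounds that concern the coins of disjoint sets of processes multiply.*

**Proof.** Suppose both processes at an open resource are directed away from it. To point to it, one of them must first fail on it, which requires the other to point to it already. So the resource stays open.

In item 1, each head prescribes the direction of its backer. Either a prescription is already violated, or the two contradict each other, or they concern two different coins. In item 2, both the backer and its other neighbor must have the head's direction. In item 3, only the $m+2$ patterns $\rightarrow\cdots\rightarrow\leftarrow\cdots\leftarrow$ are allowed. ∎

The next theorem converts a bound on $z$ into a bound on time.

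**Theorem 4.2** *Let $n\ge3$. Let $\pi$ be a non-aligned position in a round at most $t$, and let $\pi'$ be a non-aligned position at or before $\pi$. Suppose that $\mathrm{Cl}(\pi')$ has occurred whenever a continuation of $\pi$ is cold at the end of one of the rounds $t,t+2,t+4,\dots$. If $\pi$ is hot, round $t$ may be omitted from this list. Then*

$$e(\pi)\le t+4+6\Pr[\mathrm{Cl}(\pi')\mid\pi].$$

**Proof.** For $k=0,1,\dots$, wait for a hot position. If there is none by the end of round $t+2k$, *halt*. Otherwise choose a hot head and wait for its test, which comes by round $t+2k+2$. If it fails, go on to $k+1$.

Let $K$ be the number of chosen heads that fail, and let $h$ be the probability of halting. Each chosen head fails with conditional probability at most $1/2$. Hence $E[K]$ is at most the expected number of chosen heads that do not fail. There is at most one such head, and none if we halt. Thus $E[K]\le1-h$.

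If we do not halt, then $X\le t+2K+2$. If we halt, then $\mathrm{Cl}(\pi')$ has occurred, so there has been a flip. The state is then not full, by Lemma 3.4, and (IH) gives $t+2K+10$. Therefore

$$e(\pi)\le t+2+2E[K]+8h\le t+4+6h,$$

and $h\le\Pr[\mathrm{Cl}(\pi')\mid\pi]$. ∎

# 5 Overview of the Proof

## 5.1 The Results

**Theorem 5.1** *For every $n\ge2$,*

$$8+\frac1{1-(3/4)^{n-1}}\le T_n\le12 .$$

*In particular, $\max_nT_n=T_2=12$. Moreover, $T_3\ge144/13$.*

**Theorem 5.2** *For every $n\ge2$, we have $\mathcal T\xrightarrow[1/4]{7}\mathcal C$. The statement $\mathcal T\xrightarrow[p]{t}\mathcal C$ is false on every ring if $t<7$ and $p>0$. It is false for $n=3$ if $t=7$ and $p>1/4$.*

## 5.2 The Upper Bounds

The appendix proves the following statements.

| Start state | Conclusion | Reference |
|---|---|---|
| any | a basic state is reached by round 2 | Lemma A.1 |
| basic, $n=2$ | $E[X]\le9$ and $\Pr[X\le4]\ge1/4$ | Proposition A.2 |
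| basic, $n\ge3$ | $E[X]\le9$ | Proposition A.10 |
| basic, $n\ge3$ | $\Pr[X\le4]\ge1/4$ | Proposition A.13 |

By restarting the play at its first basic state, we get $E[X]\le11$ and $\Pr[X\le6]\ge1/4$ from every state of $\mathcal T$. Adding one unit of time for the step from $P$ to $C$ gives the upper bounds in both theorems.

The global part of the argument is Lemma A.4. It shows that a play can be cold after three rounds only if all processes have pointed in one common direction, though not necessarily at the same time. This supplies the hypothesis of Theorem 4.2.

# 6 Lower Bounds

Our adversaries perform round $k$ at time $k$. They delay each step from $P$ to $C$ by one round, so the time to reach $\mathcal C$ is exactly $X+1$. Where nothing else is specified, they give each ready process one step per round.

Suppose $i$ and $i+1$ are in $D^{\leftarrow}$. To *turn* $i$, let it drop and flip. As long as the result is left, let it take, fail, drop and flip again. This leaves $i$ in $W^{\rightarrow}$ without using any time. To keep every round finite, the adversary abandons its strategy if a turn needs more than $L$ flips. We compute without this cap. Letting $L\to\infty$, with Fatou's lemma for the expectations, gives the same lower bounds. For $n=2$ no turning is needed.

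**Proposition 6.1** *$T_n\ge8+1/(1-(3/4)^{n-1})$.*

**Proof.** Up to rotation and reflection, let $Q(t,m)$ denote a position in round $t$ in which process $m+1$ is in $F$, all others are in $D^{\leftarrow}$, and $1,\dots,m$ have already taken a step in round $t$. When $m=n-1$, process $n$ will just have dropped. We then end the round and regard the position as $Q(t+1,0)$.

Start with all processes in $W^{\leftarrow}$. All take in round 1 and fail in round 2. Process 1 drops in round 3, which gives $Q(3,0)$.

At $Q(t,m)$ with $m\le n-2$, a *trial* begins with a flip by $m+1$. If the result is left, then $m+1$ takes and fails, and $m+2$ drops. This gives $Q(t,m+1)$. If the result is right, proceed as follows.

- Suppose $m=0$. In round $t$, turn $2,\dots,n-1$ in order and let $n$ drop. In round $t+1$, let $1,\dots,n-1$ take, and let $n$ make the *decisive* flip.
- Suppose $m\ge1$. In round $t$, turn $m+2,\dots,n$ in order. In round $t+1$, give $n$ a blocked step, turn $1,\dots,m-1$ in order, let $m$ drop, and let $m+1,\dots,n-1$ take. In round $t+2$, let $m$ make the *decisive* flip.

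If the decisive flip is left, then $m+1$ succeeds in round $t+2$. If it is right, then in round $t+2$ the processes $n,1,\dots,m$ take and the others fail. In round $t+3$, the processes $n,1,\dots,m$ fail and $n-1$ drops. The result is a reflection of $Q(t+3,m+1)$.

Each trial is thus the last with probability $1/4$. Let $K$ be the number of trials, and let $M$ be the number of decisive flips before the last one. Then $E[M]=1$ and

$$X=5+3M+\Big\lfloor\frac{K-1}{n-1}\Big\rfloor .$$

It follows that $E[X+1]=9+\sum_{j\ge1}(3/4)^{j(n-1)}$, which is the stated value. ∎

**Proposition 6.2** *$T_3\ge144/13$.*

**Proof.** Let $U(t)$ denote the state $(W^{\rightarrow},W^{\rightarrow},F)$ at the end of round $t$. It occurs in the case $m=0$ above.

We change the strategy in one place. At $Q(t,1)$, after 2 flips right, let 3 drop and flip once. If the result is right, continue as before. If it is left, end the round. In round $t+1$, let 3 take, give 2 a blocked step, let 3 fail, turn 3, and let 1 drop. This gives $U(t+1)$.

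Let $a_m$ and $u$ be the values of $E[X]-t$ at $Q(t,m)$ and $U(t)$. Then

$$u=1+\tfrac12(3+a_1),\qquad a_0=\tfrac12(a_1+u),\qquad a_1=\tfrac12(1+a_0)+\tfrac14\big(3+\tfrac12a_0\big)+\tfrac14(1+u).$$

The solution is $(u,a_0,a_1)=(79,86,93)/13$.

Now start from the reachable state $(E_F,W^{\leftarrow},W^{\leftarrow})$. In round 1, process 2 is blocked, 1 releases $\mathrm{Res}_1$, and 3 takes. In round 2, process 2 takes, 3 fails, and 1 releases $\mathrm{Res}_3$ and moves on to $F$. We are at $Y(2)$, where $Y(t)$ denotes the state $(F,S^{\leftarrow},D^{\leftarrow})$ after all processes have taken a step in round $t$.

At $Y(t)$, let 1 flip and end the round.

- If the result is right, then in the next round 1 is blocked, 2 fails and is turned, and 3 drops. This gives $U(t+1)$.
- If the result is left, then in the next round 1 takes, 2 fails, and 3 drops. This gives a rotation of $Y(t+1)$.

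So the value $y$ of $E[X]-t$ at $Y(t)$ satisfies $y=1+(u+y)/2$. Hence $y=105/13$, and the expected time is $3+y=144/13$. ∎

**Proposition 6.3** *The two negative assertions of Theorem 5.2 hold.*

**Proof.** Start with all processes in $W^{\leftarrow}$ and give each one step per round. In rounds 1 to 4 they take, fail, drop and flip. No further test occurs before round 6, so $\mathcal C$ is not reached before time 7.

For $n=3$, go to $Y(2)$ and let 1 flip. If the result is right, continue through $U(3)$ as above. Then $X\le6$ with probability $1/2$.

If the result is left, round 3 ends in $(S^{\leftarrow},D^{\leftarrow},F)$. In round 4, let 1 fail, 2 drop and 3 flip. In round 5, process 3 either is blocked, or takes and fails; then 1 drops and 2 flips. No process is now in $S$, so round 6 needs no test. Altogether $\Pr[X\le6]=1/4$. ∎

# 7 Concluding Remarks

Both time bounds of [5] have been replaced by the best bounds that hold for all ring sizes, with the same start states and the same adversaries.

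We have not determined $T_n$ for any individual $n\ge3$. Our results place $T_3$ in $[144/13,12]$, and $T_n$ in $(9,12]$ for $n\ge4$. Proposition 6.2 shows that the strategy of Proposition 6.1 is not optimal in general. The behavior of $T_n$ as $n\to\infty$ also remains open.

# Appendix

## A The Detailed Proof

### Reaching a basic state

**Lemma A.1** *Once a play is in a tidy state, it stays tidy until it ends. Every play reaches a basic state by round 2.*

**Proof.** No reachable state has two consecutive processes in $(D^{\leftarrow},D^{\rightarrow})$, because the later of the two to test would have found their common second resource free.

Call a triple $(D^{\leftarrow},Y,D^{\rightarrow})$ with $Y\ne S$ *forbidden*. By the previous remark, $Y\ne D$. A middle process in $S$ cannot fail while its neighbors are in these states. So a forbidden triple is created only when an outer process fails against a middle process in $E_F$ or $E_S$. This proves the first assertion.

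At the end of round 2, no process is in $E_F$ or $E_S$, and every process in $D$ has failed in round 2. Suppose a forbidden triple is present. At the later of its two failures, the middle process was in $E_S$. It had then held only the resource being tested since the beginning of round 2, which makes the earlier failure impossible. So the state is tidy.

If the start state is not tidy, the first tidy state arises from a release, a drop, or a take by the middle of a forbidden triple. In each case it is not aligned. If the start state is tidy and aligned, no process is blocked before the first drop. Then either a drop occurs by round 2, or all processes are in $D$ at the end of round 2. ∎

From now on the start state is basic. A process is *due by round $f$* if it has been in $F$ since round $f-1$ or earlier, or in $D$ since round $f-2$ or earlier. Such a process flips by round $f$, and remains due until it does. A process that starts in $F$ or $D$ is due by round 2. A process in $R$ or $E_R$ has been neutral since the start.

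### Two processes

**Proposition A.2** *If $n=2$, then $E[X]\le9$ and $\Pr[X\le4]\ge1/4$.*

**Proof.** Suppose that in round $t$ there is a head and the other process is not in $D$. If the head is not blocked, it tests by round $t+2$. If it is blocked, the other process holds their common first resource by round $t+1$ and succeeds by round $t+2$. As in Lemma 3.3, we get

$$\Pr[X\le t+2]\ge1/2,\qquad e\le t+7.\tag{1}$$

If the start state has a head, (1) applies by round 1. Otherwise both processes are uncommitted. If both are in $D$, wait for the first drop. Now one process $q$ is neutral and the other process $p$ is due by round 2. Consider the next flip.

If it is a flip of $p$, or if $p$ is in $F$ when it occurs, then (1) applies with $t\le2$.

Otherwise $q$ flips while $p$ is in $D$, and $p$ drops by round 1. With probability $1/2$, process $q$ becomes a head, and (1) applies with $t\le1$. With probability $1/2$, the state becomes aligned, and (IH) at the next drop gives 10. Thus $e\le(8+10)/2=9$ and $\Pr[X\le4]\ge1/4$. ∎

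For the rest of the appendix, $n\ge3$.

### Chains of failures

A cold position has a *completion*, obtained as follows. While some process is in $S$, let its backer take if the backer is in $W$, and then let the process fail. This is possible because the process is not a head. A backer that takes is not a head either, since it would be hot. So the state stays cold, no head moves, and no direction changes. The procedure ends with no process in $S$.

For a completed position, let $\mathcal L$ be the set of processes that have held their left resource at some moment, including the start. Define $\mathcal R$ likewise for right resources. A process *ends left* if it has taken a resource since the start and the last one it took was its left one. *Ending right* is defined symmetrically.

**Lemma A.3** *In a completed position the following hold.*

1. *If $i$ was ever in $S^{\leftarrow}$, then $i+1\in\mathcal L$.*
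2. *If $i\in\mathcal R$ and $i$ ends left, then $i+1$ ends left.*

**Proof.** Every visit to $S$ has ended in a failure, which gives item 1. In item 2, the last failure of $i$ occurs while $i+1$ holds $\mathrm{Res}_i$. Since $i$ held that resource earlier, $i+1$ took it after the start. Process $i$ never holds it again. So $i+1$ cannot later fail while pointing right, and hence does not later take its right resource. ∎

**Lemma A.4** *Suppose a play is cold at the end of a round $k\ge3$. Then in its completion, $\mathcal L$ or $\mathcal R$ contains every process. In particular, $\mathrm{Cl}(\pi_0)$ has occurred, where $\pi_0$ is the start position.*

**Proof.** Some process is trying at the start, so some resource has been held. Suppose neither set contains every process. Choose a longest arc of consecutive processes contained in one of the two sets. By symmetry, let it be $x,\dots,y$, contained in $\mathcal R$.

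Since $x-1\notin\mathcal R$, process $x$ was never in $S^{\rightarrow}$. So it started in $D^{\rightarrow}$, flipped by round 2, and took a step from $W$ by round 3. We claim that $x+1$ ends left.

- If $x$ pointed left at that step, it was not blocked, because $x-1\notin\mathcal R$. So $x$ ends left, and Lemma A.3 applies.
- If $x$ pointed right, it was blocked. So $x+1$ took $\mathrm{Res}_x$ after $x$ released it for the last time. As in Lemma A.3, $x+1$ does not later take its right resource.

By Lemma A.3, all of $x+1,\dots,y+1$ end left, and $y+2\in\mathcal L$. Thus $\mathcal L$ contains a longer arc or the whole ring, a contradiction. ∎

A *gap* is an arc $a,\dots,b$ with $a$ in $D^{\leftarrow}$, $b$ in $D^{\rightarrow}$, and no interior process in $D$. Every state containing both $D^{\leftarrow}$ and $D^{\rightarrow}$ has a gap.

**Lemma A.5** *Consider a gap $a,\dots,b$ at a cold position.*

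1. *Every committed interior process is a head in $W$, and there are at least two interior processes.*
2. *If all interior processes are neutral, then one of $a,\dots,b-1$ started in $D^{\leftarrow}$ and has not flipped.*

**Proof.** Following backers from a committed interior process leads to a head in the interior. That head is hot unless it is the original process and is in $W$. So no interior process is in $S$. Tidiness and the first remark in the proof of Lemma A.1 now exclude interiors of length 1 and 0.

For item 2, pass to the completion, in which no process of the gap moves. Let $y$ be the last process of the gap such that $a,\dots,y$ all belong to $\mathcal L$. None of these processes ends right. Otherwise the mirror image of Lemma A.3 would show that $a$ ends right, whereas $a$ is in $D^{\leftarrow}$.

If $b\in\mathcal L$, then $b$ ends right. Hence $y\ne b$ and $y+1\notin\mathcal L$. So $y$ was never in $S^{\leftarrow}$, and it started in $D^{\leftarrow}$. As it does not end right, it has taken no resource. As it is uncommitted, it has not flipped. ∎

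### Calm states

A state is *calm* if every process pointing right is in $W$ and no two such processes are adjacent. These processes are then heads. A cold state with no $D^{\rightarrow}$ is calm, provided that it is basic.

An *ignition* is a step from a calm state to a state that is not calm. It produces a process in $S^{\rightarrow}$ or two adjacent processes in $W^{\rightarrow}$.

**Lemma A.6** *An ignition produces a hot state. Moreover, let $\pi$ be any position up to and including the one produced by the ignition. Then the play stays hot from the ignition until $\mathrm{Cl}(\pi)$ occurs.*

**Proof.** Consider a position, at or after the ignition, at which some $\mathrm{Res}_i$ has been open ever since $\pi$. Let $A$ be the set of processes that have pointed right at some moment from the ignition on. Then $i\notin A$. Take the maximal arc of $A$ that contains the process in $S^{\rightarrow}$, or the adjacent pair, produced by the ignition. Let $x$ be its left end.

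No process was in $D^{\rightarrow}$ at the ignition, and $x-1\notin A$. So $x$ is still committed to the right and is a head. If it is in $S$, it is hot. Otherwise $x+1\in A$, and $x$ has not held $\mathrm{Res}_x$ since the ignition. Then $x+1$ is still committed to the right, and again $x$ is hot.

Just after an ignition, between 1 and $\lfloor n/2\rfloor+1<n$ processes point right. So some resource is open, and the first assertion follows from the second. ∎

**Lemma A.7** *At a calm position $\pi$, let $y$ be committed to the left and let $y+1$ be in $W^{\rightarrow}$. If $y$ must take its next step by round $k$, then $\Pr[X>k+1]\le1/2$ and $e(\pi)\le k+3$.*

**Proof.** Process $y$ is a winning head. So $X>k+1$ requires that $y$ be blocked, and hence that $y-1$ enter $S^{\rightarrow}$ by round $k$. This is impossible if $y$ is hot. If $y-1$ is uncommitted, it requires the next coin of $y-1$ to be right. If $y-1$ is in $W^{\rightarrow}$, then $y-1$ is a head, and it must fail by round $k+1$. In each case the probability is at most $1/2$.

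If $X>k+1$, there has been an ignition, and $\mathrm{Cl}(\pi)$ is impossible. Lemma A.6 and Theorem 4.2 then give $e\le k+5$ at the end of round $k+1$. Averaging gives $k+3$. ∎

**Lemma A.8** *At a calm position $\pi$, let $s$ be a right-pointing head, with backer $j=s-1$.*

1. *If $\pi$ is in a round at most 3 and $j$ has been neutral since the start, then $e(\pi)\le17/2$.*
2. *If $\pi$ is in a round at most $f$, and $j$ is committed or due by round $f$, then $e(\pi)\le f+6$ and $\Pr[X\le f+2]\ge1/2$.*

**Proof.** At a calm position where $j$ is neutral, either $j-1$ is a second right-pointing head or both resources of $j$ are open. So $z\le1/4$ there, by Lemma 4.1.

For item 1, suppose a continuation of $\pi$ is cold at the end of a round $k\ge3$. If there has been no ignition since $\pi$, then $s$ is still in $W^{\rightarrow}$ and $j$ has never pointed right. If $j$ has flipped left, it is a head that cannot fail, so it is still in $W$. Thus $j\notin\mathcal L\cup\mathcal R$, contrary to Lemma A.4. Hence there has been an ignition, and $\mathrm{Cl}(\pi)$ has occurred by Lemma A.6. Theorem 4.2 with $t=3$ gives $7+6/4$.

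For item 2, if $j$ is committed, use Lemma A.7 with $k=f+1$. Otherwise follow the play until an ignition occurs or $j$ flips left. A right flip of $j$ is an ignition, so we stop by round $f$. Lemmas 3.3 and A.7 give the probability bound.

An ignition while $j$ is in $D$ occurs by round $f-1$, and Lemma 3.3 gives $f+6$. Otherwise we pass through a first calm position $\pi'$ with $j$ in $F$. At the stopping position we then have $e\le f+4+6\Pr[\mathrm{Cl}(\pi')]$, by Theorem 4.2 and Lemma A.6 for an ignition, and by Lemma A.7 for a left flip. Averaging gives $e(\pi')\le f+4+6/4$. ∎

**Lemma A.9** *If a calm position in a round at most 2 has a left-pointing head $y$, then $e\le9$.*

**Proof.** The next step of $y$ comes by round 3. If $y+1$ is committed, Lemma A.7 gives 6. Otherwise follow the play until $y$ is hot, an ignition occurs, or $y+1$ is about to flip. Since $y$ cannot be blocked in a calm state, we stop by round 3.

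If $y$ is hot, it tests by round 4, and Lemma 3.3 gives 9. After an ignition there are two heads, and Lemma A.6 and Theorem 4.2 give $7+6/4$.

It remains to consider the flip of $y+1$.

- If the result is right, then $e\le6$. Indeed, either Lemma A.7 applies, or the flip is an ignition. In the latter case $y+1$ is hot and winning, so $X\le5$.
- If the result is left, then $e\le12$. For a non-aligned state this is (IH). In an aligned state, $y-1$ is in $D^{\leftarrow}$, because $y$ was not hot. It has been there throughout the present stay of $y$ in $W$, and so it drops by round 3. Apply (IH) at the first drop.

The average of the two bounds is 9. ∎

### The expected time

**Proposition A.10** *From a basic state, $E[X]\le9$.*

**Proof.** Lemma 3.3 handles hot start states. Up to reflection, a cold start state is calm or has a gap.

*Case 1: the start state is calm.* Call a position in a round at most 2 *good* if one of the following holds:

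- it is hot;
- it is calm and has a left-pointing head;
- it is calm and has a right-pointing head whose backer, if it is in $D$, has been there since round 1 or earlier.

At a good position $e\le9$. This follows from Lemmas 3.3, A.9 and A.8, since the backer in the third case is committed, or due by round 3, or has been neutral since the start.

A start state with a head is good, so assume there is no head. We choose neighbors $p$ and $q=p+1$. If the state is not aligned, choose $q$ neutral and $p$ trying. This is possible because there are both neutral and trying processes, and every process that is not trying is neutral. If all processes are in $D^{\leftarrow}$, wait for the first drop and let $q$ be the process that drops.

In both cases $p$ started in $F$ or $D^{\leftarrow}$ and is due by round 2. Until $p$ flips, it holds nothing after round 1. Consequently:

> $(*)$ When $p$ first flips, if $p-1$ is in $D^{\leftarrow}$, it has been there since round 1 or earlier.

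Follow the play until it is good or one of $p,q$ is about to flip. Until a good position occurs, the play is calm.

Suppose $p$ flips first. A left result makes $p$ a head. A right result is an ignition or, by $(*)$, gives a good position of the third kind. So $e\le9$.

Suppose $q$ flips first. As the position is not good, $q+1$ is not in $W^{\rightarrow}$. A right result therefore leaves the state calm, and Lemma A.8 with $f=2$ gives 8.

After a left result, continue until the position is good or $p$ is about to flip. A right flip of $p$ gives a good position, as before. We claim that a left flip of $p$ gives $e\le11$. For a non-aligned state this is (IH). In an aligned state, $p-1$ is in $D^{\leftarrow}$, since otherwise it was a left-pointing head. By $(*)$ it drops by round 2, and (IH) applies at the first drop.

So the left result of $q$ has $e\le(9+11)/2=10$. Before the flip of $q$, we have $e\le(8+10)/2=9$.

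*Case 2: the start state has a gap $a,\dots,b$.* By Lemma A.4 and Theorem 4.2, $E[X]\le7+6z(\pi_0)$. This suffices if $z(\pi_0)\le1/3$. Lemmas A.5 and 4.1 give the following bounds.

- If no interior process is committed, then $z\le5/16$.
- If at least two are committed, then $z\le1/4$.
- Suppose exactly one is committed, and by symmetry let it point right. If it is not $a+1$, then $z\le1/4$. If it is $a+1$ and is followed by $m\ge1$ neutral processes, then $z\le\frac12(m+2)/2^{m+1}$. This is at most $1/4$ for $m\ge2$, and equals $3/8$ for $m=1$.

Only the gap $(D^{\leftarrow},W^{\rightarrow},\text{neutral},D^{\rightarrow})$ remains. It contains two open resources. Any further open resource lies between two processes outside the gap, and then $z\le\frac38\cdot\frac34<\frac13$. So assume there is none.

Stop when the position is hot, when $\mathrm{Cl}(\pi_0)$ occurs, or when round 2 ends, whichever is first. In the first two cases,

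$$e\le6+6\Pr[\mathrm{Cl}(\pi_0)].$$

For a hot position this is Theorem 4.2 with $t=2$, together with Lemma A.4. When $\mathrm{Cl}(\pi_0)$ has occurred, it follows from Lemma 3.4 and (IH). In the third case, Theorem 4.2 with $t=3$ gives a bound larger by 1.

With probability $1/4$, the next coins of $a$ and $b$ are right and left, respectively. Then $\mathrm{Cl}(\pi_0)$ occurs by round 2. So the third case has probability at most $3/4$, and

$$E[X]\le6+6\cdot\tfrac38+\tfrac34=9.\qquad∎$$

### The probability of progress

By Lemma 3.3, a hot position in a round at most 2 has $\Pr[X\le4]\ge1/2$. We need two further sufficient conditions.

**Lemma A.11** *In a round at most 2, let $y$ be a head with rival $r$. Suppose that $r$ does not point opposite to $y$, or that $r$ is a head and $n\ge4$. Then $\Pr[X\le4]\ge1/4$.*

**Proof.** We may assume that $y$ is not hot. In the first case $r$ is then uncommitted. With probability at least $1/4$, $y$ is winning and the next coin of $r$ has the direction of $y$. Then $y$ is not blocked, and it succeeds by round 4.

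In the second case the two heads have different backers, so both are winning with probability at least $1/4$. One of them then holds their common first resource by round 3 and succeeds by round 4. ∎

**Lemma A.12** *At a calm position, let $p$ be due by round 2 and let $p+1$ be neutral. Then $\Pr[X\le4]\ge1/4$.*

**Proof.** Follow the play until an ignition, which suffices, or until one of $p,p+1$ is about to flip.

If $p+1$ flips, the result is right with probability $1/2$. This is an ignition, or else Lemma A.8 applies with $f=2$. Either way, $X\le4$ with conditional probability at least $1/2$.

If $p$ flips and $p-1$ is in $W^{\rightarrow}$, the flip is an ignition with probability $1/2$. If $p$ flips and $p-1$ is not in $W^{\rightarrow}$, then neither neighbor points toward $p$. Lemma A.11 then applies to $p$ after either result. ∎

**Proposition A.13** *From a basic state, $\Pr[X\le4]\ge1/4$.*

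**Proof.** We may again assume that the start state is cold, and that it is calm or has a gap.

*Case 1: the start state is calm.* If it is aligned, apply Lemma A.12 after the first drop. If no process points left, then either a process in $W^{\rightarrow}$ satisfies Lemma A.11, or all processes are neutral and one in $F$ satisfies Lemma A.12.

Otherwise choose $p$ pointing left such that $p+1$ does not. If $p$ is in $D$, use Lemma A.12 when $p+1$ is neutral, and Lemma A.8 with $f=2$ when $p+1$ is in $W^{\rightarrow}$. If $p$ is committed, it is a head, and Lemma A.11 applies unless $n=3$ and $p-1$ is in $W^{\rightarrow}$. In that case the third process is neutral. The first flip or take then occurs by round 1 and produces a hot state.

*Case 2: the start state has a gap.* Then $n\ge4$ by Lemma A.5. Follow the play until it is hot, or Lemma A.11 applies, or one of $D^{\leftarrow},D^{\rightarrow}$ no longer occurs in the state.

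Consider a position in a round at most 2 at which we have not stopped. Its gaps have only neutral interior processes, since a committed one would satisfy Lemma A.11. By Lemma A.5, each gap $a,\dots,b$ contains a process $y\ne b$ that started in $D^{\leftarrow}$ and has not flipped. This cannot hold at the end of round 2, so we stop by then.

The first two reasons for stopping give the claim. Otherwise, by symmetry, the last process in $D^{\rightarrow}$ has just dropped. It was the end $b$ of a gap as above. The new state is cold, is not aligned and has no $D^{\rightarrow}$, so it is calm. Process $y$ is due by round 2, and $y+1$ is neutral. Lemma A.12 completes the proof. ∎
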